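\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bD}{{\bf D}}
\newcommand{\bL}{{\bf L}}
\newcommand{\bw}{{\bf w}}
\newcommand{\bz}{{\bf z}}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

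\title{A short proof of the support theorem\\ for pinned diffusion processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of Inahama's support theorem for pinned diffusion
processes, in its general form on the geometric rough path space.
The proof uses neither Aida-Kusuoka-Stroock's positivity theorem nor
$\cK$-differentiability.
Both inclusions come from one application of the contraction principle
in finite dimensions.
The positivity criterion for the density is obtained at the same time.
\end{abstract}

\section{Introduction}

Our starting point is the Stratonovich stochastic differential equation (SDE)
\begin{equation}\label{eq.sde}
dX_t=\sum_{i=1}^d V_i(X_t)\circ dw^i_t+V_0(X_t)\,dt,
\qquad X_0=a\in\R^e,
\end{equation}
on the time interval $[0,1]$.
The noise $w$ is a standard $d$-dimensional Brownian motion, and the vector
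fields $V_0,\ldots,V_d$ are smooth and bounded together with all their
derivatives.
Replacing $w$ by an element $h$ of the Cameron-Martin space $\cH$ gives the
skeleton ordinary differential equation (ODE)
\[
dx_t=\sum_{i=1}^d V_i(x_t)\,dh^i_t+V_0(x_t)\,dt,
\qquad x_0=a,
\]
whose solution we call $\Psi(h)$.

Stroock and Varadhan \cite{sv} identified the support of the law of $X$ with
the closure of $\Psi(\cH)$. Versions in H\"older norms are due to
\cite{bagl,ms}.
Ledoux, Qian and Zhang \cite{lqz} saw that rough path theory splits this
theorem into two statements: the Lyons-It\^o map is continuous, and Brownian
rough path has full support.
For the H\"older rough path topology, for Gaussian processes and for recent
developments, see \cite{friz}, \cite{fv} and \cite{bgn}, respectively.

Now condition $X$ to arrive at $b\in\R^e$ at time $1$.
Suppose for the moment that H\"ormander's condition holds everywhere, so that
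there is a smooth transition density $p(t,x,y)$.
When $p(1,a,b)>0$, the pinned diffusion measure ${\mathbb Q}_{a,b}$ is the
probability measure on paths $\xi$ from $a$ to $b$ under which
$(\xi_{t_1},\ldots,\xi_{t_k})$ has the density
\begin{equation}\label{eq.fdd}
p(1,a,b)^{-1}\prod_{i=1}^{k+1}p(t_i-t_{i-1},z_{i-1},z_i),
\qquad z_0=a,\quad z_{k+1}=b,
\end{equation}
whenever $0=t_0<t_1<\cdots<t_{k+1}=1$.
By the positivity theorem of Ben Arous-L\'eandre \cite{bal} and
Aida-Kusuoka-Stroock \cite{aks}, we have $p(1,a,b)>0$ exactly when the set
\begin{equation}\label{eq.reg}
\{h\in\cH\colon \Psi(h)_1=b \mbox{ and }
D\Psi(h)_1\colon\cH\to\R^e \mbox{ is surjective}\}
\end{equation}
is non-empty.

Inahama \cite{in_supp} proved that the support of ${\mathbb Q}_{a,b}$ is the
closure of the image of \eqref{eq.reg} under $\Psi$.
He derived this from a support theorem on the geometric rough path space, in
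which only a projection of $X_1$ is pinned and this projection is only assumed
to be non-degenerate in the sense of Malliavin.
His proof applies the positivity theorem for weighted densities
\cite[Theorem 2.8]{aks}.
To verify its hypotheses he shows, building on \cite{ip}, that the rough path
lift is uniformly $\cK$-regular and that the Lyons-It\^o map is twice
$\cK$-regularly differentiable.
We are not aware of another proof.

We prove the same theorem (Theorem \ref{thm.main}) without any positivity
theorem and without these notions of regularity.
The two conditions in \eqref{eq.reg} make sense for every geometric rough path.
Let $\Sigma$ be the set of rough paths that satisfy them.
Near a point of $\Sigma$, every rough path can be moved into $\Sigma$ by a small
Young translation, taken from one fixed finite dimensional space
(Proposition \ref{pr.key}). We use this fact twice.
Applied to lifts of Cameron-Martin paths, it shows that the lift of
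\eqref{eq.reg} is dense in $\Sigma$.
Applied to Brownian rough path, it shows that $\Sigma$ lies in the support.
Since the pinned measure is easily seen to be carried by $\Sigma$, the theorem
follows.
The proof involves no second variation equation and no quantitative rough path
estimate.

The tools have a history.
Combining a finite dimensional Cameron-Martin shift with the inverse function
theorem is the classical method of \cite{bal} for proving that a density is
positive; see also \cite{aks} and \cite[Section 4.2]{nu_sf}.
Hirsch and Song \cite{hs} gave positivity criteria in terms of capacities and
of restrictions to finite dimensional subspaces.
The stability of local surjectivity under perturbation is classical, too, and
was used with Young translations in \cite[Section 2.2]{bgn} for a different
purpose.
The quasi-sure framework and the Besov cut-off functions come from
\cite{aida,in1,in2,in_supp}.
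Our contribution is to observe that one pathwise statement, valid on an open set
of rough paths, gives both inclusions and replaces the theory of \cite{aks}.

Sections \ref{sec.mal} and \ref{sec.rp} list the standard facts that we take
from Malliavin calculus and from rough path theory.
Section \ref{sec.key} contains the deterministic part of the argument.
In Section \ref{sec.sup} we state and prove the support theorem and then pass to
the pinned processes.

\medskip
\noindent
{\bf Notation:} The following conventions hold throughout.
\begin{itemize}
\item
$(\cW,\cH,\mu)$ is the classical $d$-dimensional Wiener space over $[0,1]$.
For $k\in\cH$, $\la k,w\ra$ is the Wiener integral of $\dot k$.
The piecewise linear interpolation of $w\in\cW$ at the points $j2^{-n}$ is
written $w(n)$.
\item
$\cV$ is a linear subspace of $\R^e$ of dimension $e'\ge1$, and $\Pi$ is the
orthogonal projection onto $\cV$.
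The closed ball in $\cV$ with center $v$ and radius $r$ is $B(v,r)$, and its
volume is $\omega r^{e'}$.
\item
$\cC^{0,\beta\textrm{-H}}(\cV)$ is the closure of the piecewise $C^1$ paths in
$\cV$ for the $\beta$-H\"older norm.
Subscripts indicate a prescribed starting point and end point.
\item
For $h\in\cH$, $\cL(h)$ is the natural lift:
$\cL(h)^1_{s,t}=h_t-h_s$ and $\cL(h)^2_{s,t}=\int_s^t(h_u-h_s)\otimes dh_u$.
\end{itemize}

\section{Preliminaries from Malliavin calculus}\label{sec.mal}

We need the following facts. For {\bf (a)} and {\bf (b)} see
\cite[Sections V.8--V.9]{iw}; for {\bf (c)} and {\bf (d)} see \cite{sugita} or
\cite[Chapter IV]{ma}.

\begin{enumerate}
\item[{\bf (a)}]
The space $\bD_\infty$ of smooth Wiener functionals is an algebra and is stable
under composition with $C_b^\infty$-functions.
It contains the inhomogeneous Wiener chaos of each order.
Each such chaos is closed under convergence in probability
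\cite[Theorem 6.12]{janson}.

\item[{\bf (b)}]
Let $F\in\bD_\infty(\cV)$ have Malliavin covariance $\sigma_F=DF\,(DF)^*$.
Suppose that $F$ is non-degenerate, that is,
$(\det\sigma_F)^{-1}\in\bigcap_{p<\infty}L^p(\mu)$.
Then $(\det\sigma_F)^{-1}\in\bD_\infty$, and $\delta_y(F)$ is a positive
Watanabe distribution for each $y\in\cV$.
For $G\in\bD_\infty$, the function $y\mapsto\E[G\,\delta_y(F)]$ is a continuous
density of $(G\,d\mu)\circ F^{-1}$.

\item[{\bf (c)}]
A map on $\cW$ is $\infty$-quasi-continuous (below, just quasi-continuous) if,
for each $(p,r)$, it is continuous when restricted to the complements of suitable
open sets of arbitrarily small $(p,r)$-capacity.
A continuous function of finitely many quasi-continuous maps is
quasi-continuous.
Every element of $\bD_\infty$ has a real-valued, Borel, quasi-continuous
modification.

\item[{\bf (d)}]
(Sugita's theorem.)
For $F$ as in {\bf (b)} and $b\in\cV$, there is a unique finite Borel measure
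$\hat\mu$ on $\cW$ which charges no slim set and satisfies
$\int G\,d\hat\mu=\E[G\,\delta_b(F)]$ for all quasi-continuous
$G\in\bD_\infty$.
A set is called slim if all its capacities vanish.
\end{enumerate}

Combining {\bf (b)} and {\bf (d)}, we have
\begin{equation}\label{eq.ball}
\int_{\cW}G\,d\hat\mu
=\lim_{\ve\searrow0}\frac{\E[G\,{\bf 1}_{\{|F-b|\le\ve\}}]}{\omega\ve^{e'}}
\qquad\mbox{for every quasi-continuous $G\in\bD_\infty$.}
\end{equation}
All our computations with $\hat\mu$ will go through this formula.

\section{Preliminaries from rough path theory}\label{sec.rp}

As in \cite{in_supp}, fix parameters with
\begin{equation}\label{eq.par}
\frac13<\alpha<\frac12,\qquad m\in\N,\qquad
\alpha-\frac1{4m}>\frac13,\qquad 4m\Bigl(\frac12-\alpha\Bigr)>1.
\end{equation}
We abbreviate to $G\Omega$ the Besov geometric rough path space
$G\Omega^{\rm B}_{\alpha,4m}(\R^d)$.
It is the completion of the set of lifts of Lipschitz paths for the distance
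$\|\bw^1-\bz^1\|_{(1)}+\|\bw^2-\bz^2\|_{(2)}$, where
\[
\|\eta\|_{(i)}^{4m/i}
:=\iint_{0\le s<t\le1}\frac{|\eta_{s,t}|^{4m/i}}{(t-s)^{1+4m\alpha}}\,ds\,dt,
\qquad i=1,2,
\]
and $|\cdot|$ is the Euclidean norm.
This is a Polish space in which $\cL(\cH)$ is dense.
It embeds continuously in the $(\alpha-\frac1{4m})$-H\"older geometric rough path
space. For $\alpha<\alpha'<1/2$, the $\alpha'$-H\"older geometric rough path
space embeds continuously and densely in $G\Omega$
(see \cite[Appendix A.2]{fv} and \cite{in1}).
We use four known results.

\begin{enumerate}
\item[{\bf (R1)}]
(Young translation \cite[Lemma 5.1]{in1}.)
There is a continuous map $(k,\bw)\mapsto T_k\bw$ from $\cH\times G\Omega$ to
$G\Omega$ such that $T_k\cL(h)=\cL(h+k)$.
By density, $T_0={\rm Id}$ and $T_kT_l=T_{k+l}$.

\item[{\bf (R2)}]
(The lift map \cite{aida,in1}.)
Let $\cZ$ be the set of $w\in\cW$ for which $\cL(w(n))$ converges in $G\Omega$.
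Let $\bL(w)$ be the limit for $w\in\cZ$, and the zero rough path otherwise.
Then $\cZ^c$ is slim, and $\bL$ is a Borel, quasi-continuous version of Brownian
rough path.

\item[{\bf (R3)}]
(Lyons' continuity theorem, with the Jacobian \cite[Chapters 10--12 and 17]{fv}.)
Put $w^0_t=t$. For every $\bw\in G\Omega$, the rough differential equation
\begin{gather*}
dx_t=\sum_{i=0}^dV_i(x_t)\,dw^i_t,\qquad
dJ_t=\sum_{i=0}^d\nabla V_i(x_t)J_t\,dw^i_t,\\
dK_t=-\sum_{i=0}^dK_t\nabla V_i(x_t)\,dw^i_t,\qquad
(x_0,J_0,K_0)=(a,{\rm Id},{\rm Id}),
\end{gather*}
has a unique global solution, and $K_t=J_t^{-1}$.
The solution is a continuous function of $\bw$ for the uniform norm.
The Lyons-It\^o map $\Phi(\bw):=x$ is continuous into
$\cC^{0,\beta\textrm{-H}}_a(\R^e)$ for $\beta\le\alpha-\frac1{4m}$.
For $\bw=\cL(h)$ we get the solution of the corresponding ODE, and for
$\bw=\bL(w)$ we get, $\mu$-a.s., that of the corresponding Stratonovich SDE.

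\item[{\bf (R4)}]
(Support of Brownian rough path \cite{lqz,friz}, \cite[Section 13.7]{fv}.)
For every non-empty open set $U\subset G\Omega$, we have $\mu(\bL\in U)>0$.
\end{enumerate}

Result {\bf (R4)} concerns unconditioned Brownian motion only.
It is usually stated for the $\alpha'$-H\"older topology, and the version above
follows from the continuous dense embedding.
For $w\in\cZ$ and $k\in\cH$ we have $\cL((w+k)(n))=T_{k(n)}\cL(w(n))$, and
$k(n)\to k$ in $\cH$. Hence {\bf (R1)} gives
\begin{equation}\label{eq.shift}
\bL(w+k)=T_k\bL(w),\qquad w\in\cZ,\quad k\in\cH.
\end{equation}

The Besov topology has the advantage of providing smooth cut-off functions.
These are the ones used in \cite{in_supp}; we include the verification.

\begin{lemma}\label{lem.cut}
Let $O'\subset G\Omega$ be an open neighborhood of $\bz$.
There is a continuous function $g$ on $G\Omega$ such that
$0\le g\le{\bf 1}_{O'}$, $g=1$ on an open neighborhood of $\bz$, and
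$g\circ\bL\in\bD_\infty$.
\end{lemma}

\begin{proof}
Put $N(\bw)=\|\bw^1-\bz^1\|_{(1)}^{4m}+\|\bw^2-\bz^2\|_{(2)}^{2m}$.
Both exponents are even, so $N(\cL(w(n)))$ is a polynomial of degree at most $4m$
in finitely many increments of $w$.
These polynomials converge to $N(\bL(w))$ almost surely.
Therefore $N\circ\bL\in\bD_\infty$ by {\bf (a)}.
Choose $\rho>0$ with $\{N<\rho\}\subset O'$, and a smooth function
$\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,\rho/2]$ and to $0$ on
$[\rho,\infty)$. Then $g=\chi\circ N$ has the required properties.
\end{proof}

\section{Young translation and level sets of Lyons-It\^o map}\label{sec.key}

With $(x,J,K)$ as in {\bf (R3)}, define $f(\bw)\in\cV$ and a bounded linear map
$M(\bw)\colon\cH\to\cV$ by
\[
f(\bw)=\Pi x_1,\qquad
M(\bw)k=\Pi J_1\sum_{i=1}^d\int_0^1K_tV_i(x_t)\,\dot k^i_t\,dt .
\]
By {\bf (R3)}, $f$ is continuous on $G\Omega$, and so is $M$ for the operator
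norm.
The expression for $M$ is the usual variation of constants formula.
Thus $h\mapsto\Pi\Psi(h)_1$ is of class $C^1$ on $\cH$, with
\begin{equation}\label{eq.skel}
\Pi\Psi(h)_1=f(\cL(h)),\qquad D\Pi\Psi(h)_1=M(\cL(h))
\end{equation}
(see e.g.\ \cite[Section 3.1]{in2}).
Likewise $\Pi X_1\in\bD_\infty(\cV)$, with
\begin{equation}\label{eq.mall}
\Pi X_1=f\circ\bL,\qquad D(\Pi X_1)=M\circ\bL\qquad\mbox{$\mu$-a.s.}
\end{equation}
(see \cite[Section 2.3]{nu} or \cite[Section V.10]{iw}).

\begin{lemma}\label{lem.ftc}
For all $\bw\in G\Omega$ and $k\in\cH$,
\[
f(T_k\bw)-f(\bw)=\int_0^1M(T_{sk}\bw)k\,ds.
\]
\end{lemma}

\begin{proof}
For $\bw=\cL(h)$ this is the fundamental theorem of calculus, by \eqref{eq.skel}.
Both sides are continuous in $\bw$, and $\cL(\cH)$ is dense.
\end{proof}

Fix $b\in\cV$ and set
\[
\Sigma=\{\bw\in G\Omega\colon f(\bw)=b\mbox{ and $M(\bw)$ is surjective}\}.
\]
The next proposition will be used for both inclusions in the support theorem.

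\begin{proposition}\label{pr.key}
Let $O\subset G\Omega$ be an open neighborhood of a point $\bz\in\Sigma$.
There exist a linear map $R\colon\cV\to\cH$, a number $r>0$ and an open
neighborhood $U$ of $\bz$ with the following property.
For each $\bw\in U$ there is $v_\bw\in B(0,r)$ such that
$T_{Rv_\bw}\bw\in\Sigma$ and
\begin{equation}\label{eq.key}
T_{Rv}\bw\in O,\qquad |f(T_{Rv}\bw)-b|\le2|v-v_\bw|
\qquad\mbox{for all $v\in B(0,2r)$.}
\end{equation}
\end{proposition}

\begin{proof}
Choose $R$ with $M(\bz)R={\rm Id}_\cV$.
After shrinking $O$, we may assume that $\|MR-{\rm Id}_\cV\|\le1/2$ on $O$.
In particular, $M$ is surjective at every point of $O$.
By {\bf (R1)}, there are $r>0$ and an open set $U\ni\bz$ such that
$T_{Rv}\bw\in O$ for all $\bw\in U$ and $v\in B(0,2r)$.
Since $f(\bz)=b$, we may shrink $U$ so that $|f-b|\le r/2$ on $U$.

Fix $\bw\in U$ and put $\phi(v)=f(T_{Rv}\bw)-b$.
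Lemma \ref{lem.ftc}, applied to $T_{Rv}\bw$ and $k=R(v'-v)$, gives
\begin{equation}\label{eq.contr}
|\phi(v')-\phi(v)-(v'-v)|\le\tfrac12|v'-v|,\qquad v,v'\in B(0,2r).
\end{equation}
So $v\mapsto v-\phi(v)$ is a contraction.
It maps $B(0,r)$ into itself, because $|v-\phi(v)|\le|\phi(0)|+|v|/2\le r$ there.
Let $v_\bw$ be its fixed point.
Then $\phi(v_\bw)=0$, so that $T_{Rv_\bw}\bw\in\Sigma$.
Finally, \eqref{eq.contr} yields $|\phi(v)|\le\frac32|v-v_\bw|$ on $B(0,2r)$.
\end{proof}

\section{Support theorem on geometric rough path space}\label{sec.sup}

Let $X$ solve \eqref{eq.sde} and put $Y=\Pi X$.
For $Y_1$ we take the version $F:=f\circ\bL$, and we assume that it is
non-degenerate.
Let $\hat\mu_{a,b}$ be the measure that {\bf (d)} associates with
$\delta_b(Y_1)$, and let $\hat\nu_{a,b}=\hat\mu_{a,b}\circ\bL^{-1}$ be its lift
to $G\Omega$.
Both measures have total mass $\E[\delta_b(Y_1)]$.
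When this mass is positive, we denote their normalizations by $\mu_{a,b}$ and
$\nu_{a,b}$. Set
\[
\cH_{a,b}=\{h\in\cH\colon \Pi\Psi(h)_1=b\mbox{ and }
D\Pi\Psi(h)_1\colon\cH\to\cV\mbox{ is surjective}\}.
\]
By \eqref{eq.skel}, $\cL(\cH_{a,b})=\Sigma\cap\cL(\cH)$.

The following statement contains the main theorem of \cite{in_supp}, together
with the positivity criterion that is needed to define $\nu_{a,b}$.

\begin{theorem}\label{thm.main}
Assume \eqref{eq.par} and that $Y_1$ is non-degenerate in the sense of Malliavin.
Then, for every $b\in\cV$,
\[
\supp\hat\nu_{a,b}=\overline{\Sigma}=\overline{\cL(\cH_{a,b})}
\qquad\mbox{in $G\Omega^{\rm B}_{\alpha,4m}(\R^d)$.}
\]
In particular, $\E[\delta_b(Y_1)]>0$ if and only if $\cH_{a,b}\ne\emptyset$.
In that case the support of $\nu_{a,b}$ is the closure of $\cL(\cH_{a,b})$.
\end{theorem}

\begin{proof}
{\it Step 1: $\hat\nu_{a,b}$ is carried by $\Sigma$.}
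The function $\Delta=\det(MM^*)$ is continuous on $G\Omega$ and vanishes exactly
where $M$ is not surjective.
By \eqref{eq.mall}, $\Delta\circ\bL=\det\sigma_F$ almost surely.
Let $H$ be a quasi-continuous modification of $(\det\sigma_F)^{-1}\in\bD_\infty$,
and consider
\[
G=|F-b|^2+\bigl(1-H\cdot(\Delta\circ\bL)\bigr)^2 .
\]
This function is quasi-continuous by {\bf (R2)} and {\bf (c)}, and it equals
$|F-b|^2\in\bD_\infty$ $\mu$-almost surely.
Since $F$ has a continuous density, \eqref{eq.ball} gives
\[
\int G\,d\hat\mu_{a,b}
\le\lim_{\ve\searrow0}\ve^2\,\frac{\mu(|F-b|\le\ve)}{\omega\ve^{e'}}=0 .
\]
But $G\ge0$ everywhere, and $G(w)>0$ whenever $\bL(w)\notin\Sigma$.
Hence $\hat\nu_{a,b}(\Sigma^c)=0$, and
$\supp\hat\nu_{a,b}\subset\overline\Sigma$.

\medskip\noindent
{\it Step 2: $\cL(\cH_{a,b})$ is dense in $\Sigma$.}
Let $O$ be an open neighborhood of $\bz\in\Sigma$, and take $R$ and $U$ from
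Proposition \ref{pr.key}.
By density, $U$ contains some $\bw=\cL(h)$.
Then $\cL(h+Rv_\bw)=T_{Rv_\bw}\bw$ belongs to $O$ and to
$\Sigma\cap\cL(\cH)=\cL(\cH_{a,b})$.

\medskip\noindent
{\it Step 3: $\Sigma\subset\supp\hat\nu_{a,b}$.}
Let $O'$ be an open neighborhood of $\bz\in\Sigma$.
Take $g$ from Lemma \ref{lem.cut} and an open set $O\ni\bz$ on which $g=1$.
Then take $R$, $r$ and $U$ from Proposition \ref{pr.key}. Put
\[
S=\cZ\cap\bL^{-1}(U),\qquad
E_\ve=\{w\in\cW\colon\bL(w)\in O,\ |F(w)-b|\le\ve\},\quad 0<\ve\le r.
\]
By {\bf (R4)}, $\mu(S)>0$.
By \eqref{eq.shift} and \eqref{eq.key}, for each $w\in S$ the set
\begin{equation}\label{eq.slice}
\{v\in B(0,2r)\colon w+Rv\in E_\ve\}
\quad\mbox{contains the ball $B(v_{\bL(w)},\ve/2)$.}
\end{equation}

Let $\zeta$ be the $\cV$-valued Gaussian variable such that, for each $v\in\cV$,
$\la Rv,w\ra=\la v,\zeta(w)\ra_\cV$ almost surely.
Put $\theta=\exp(-2r|\zeta|-2r^2\|R\|^2)>0$.
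For every $v\in B(0,2r)$, the Cameron-Martin formula gives
\begin{align*}
\mu(E_\ve)
&=\int_{\cW}{\bf 1}_{E_\ve}(w+Rv)\,
\exp\bigl(-\la Rv,w\ra-\tfrac12\|Rv\|_\cH^2\bigr)\,\mu(dw)\\
&\ge\int_S{\bf 1}_{E_\ve}(w+Rv)\,\theta(w)\,\mu(dw).
\end{align*}
Average this inequality over $v\in B(0,2r)$.
By Fubini's theorem and \eqref{eq.slice},
\[
\mu(E_\ve)\ge\Bigl(\frac{\ve}{4r}\Bigr)^{e'}\int_S\theta\,d\mu .
\]
(Only the volume of the ball in \eqref{eq.slice} enters, so its center need not
depend measurably on $w$.)
Now apply \eqref{eq.ball} to the quasi-continuous function
$g\circ\bL\in\bD_\infty$. We obtain
\[
\hat\nu_{a,b}(O')\ge\int g\circ\bL\,d\hat\mu_{a,b}
\ge\liminf_{\ve\searrow0}\frac{\mu(E_\ve)}{\omega\ve^{e'}}
\ge\frac1{\omega(4r)^{e'}}\int_S\theta\,d\mu>0 .
\]
Thus $\bz\in\supp\hat\nu_{a,b}$.

\medskip
As the support is closed, the three steps prove the two equalities.
The remaining assertions hold because a Borel measure on a Polish space is
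non-zero exactly when its support is non-empty.
\end{proof}

We turn to the pinned processes.
Given $\beta\in(1/3,1/2)$, choose $(\alpha,m)$ satisfying \eqref{eq.par} and
$\beta\le\alpha-\frac1{4m}$.
Then $\tilde Y=\Pi\Phi\circ\bL$ is a quasi-continuous modification of $Y$ with
values in $\cC^{0,\beta\textrm{-H}}(\cV)$.
Its law under $\mu_{a,b}$ is, by definition, the law of $Y$ pinned at $b$.

\begin{corollary}\label{cor.Y}
Suppose that $Y_1$ is non-degenerate and that $\cH_{a,b}\neq\emptyset$.
For every $\beta\in(1/3,1/2)$, the law of $\tilde Y$ under $\mu_{a,b}$ is carried
by $\cC^{0,\beta\textrm{-H}}_{\Pi a,b}(\cV)$, and its support there is the
closure of $\{\Pi\Psi(h)\colon h\in\cH_{a,b}\}$.
\end{corollary}

\begin{proof}
This law is the image of $\nu_{a,b}$ under the continuous map $\Pi\Phi$.
Its support is therefore the closure of $\Pi\Phi(\supp\nu_{a,b})$.
By Theorem \ref{thm.main} and $\Phi\circ\cL=\Psi$, this is the closure of
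$\Pi\Psi(\cH_{a,b})$, which consists of paths from $\Pi a$ to $b$.
\end{proof}

\begin{corollary}\label{cor.X}
Let $\cV=\R^e$.
Suppose that the solution of \eqref{eq.sde} is non-degenerate at every time
$t\in(0,1]$ for every starting point, and that the set \eqref{eq.reg} is
non-empty.
For every $\beta\in(1/3,1/2)$, the support of the pinned diffusion measure
${\mathbb Q}_{a,b}$ in $\cC^{0,\beta\textrm{-H}}_{a,b}(\R^e)$ is the closure of
the image of \eqref{eq.reg} under $\Psi$.
\end{corollary}

\begin{proof}
It suffices to identify ${\mathbb Q}_{a,b}$ with the law in Corollary
\ref{cor.Y}.
Let $0<t_1<\cdots<t_k<1$, let $\varphi\ge0$ be smooth with compact support, and
put $G=\varphi(\tilde Y_{t_1},\ldots,\tilde Y_{t_k})$.
By \eqref{eq.ball}, the Markov property and Fatou's lemma,
\begin{align*}
\int G\,d\hat\mu_{a,b}
&=\lim_{\ve\searrow0}\E\Bigl[\frac{G}{\omega\ve^{e}}
\int_{B(b,\ve)}p(1-t_k,X_{t_k},y)\,dy\Bigr]\\
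&\ge\E[G\,p(1-t_k,X_{t_k},b)].
\end{align*}
After division by $p(1,a,b)>0$, this says that each finite dimensional
distribution of $\tilde Y$ under $\mu_{a,b}$ dominates the corresponding
distribution \eqref{eq.fdd} of ${\mathbb Q}_{a,b}$.
Both have mass one, so they are equal.
\end{proof}

If $p(t,x,y)$ is jointly continuous in $(x,y)$, as it is when H\"ormander's
condition holds everywhere, then dominated convergence gives equality in the last
display. In that case the argument also constructs ${\mathbb Q}_{a,b}$.

\begin{remark}
Non-degeneracy of $Y_1$ is the only hypothesis of Theorem \ref{thm.main} on the
vector fields, apart from their smoothness and boundedness.
It holds under H\"ormander's condition at the starting point
\cite[Section 2.3]{nu}, and under the uniform partial H\"ormander condition of
Kusuoka and Stroock \cite{ks}.
The examples in \cite[Section 5]{in_supp} are therefore covered.
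\end{remark}

\begin{remark}
Let $\cH_0$ be any dense linear subspace of $\cH$, for instance the smooth paths
or the dyadic piecewise linear ones.
If $M(\bz)$ is surjective, then so is its restriction to $\cH_0$, since
$\dim\cV<\infty$.
In Proposition \ref{pr.key} we may thus take $R$ with values in $\cH_0$, and in
Step 2 we may take $h\in\cH_0$.
Consequently, Theorem \ref{thm.main} and both corollaries remain true with
$\cH_{a,b}\cap\cH_0$ in place of $\cH_{a,b}$.
\end{remark}

\end{document}
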